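\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Inflation in $f(R,T)$ gravity with an $RT$ mixing term: stability and the attainable range of $n_s$ and $r$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study inflation in $f(R,T)=R(1+\alpha+\beta T)+\gamma T$ gravity for the potentials (i) $V_0(1+\ln\phi)$ and (ii) $V_0\lambda\phi^2/(1+\lambda\phi^2)$, which were previously fitted to Planck data at the $3\sigma$ level. We show that in the metric formulation these slow-roll solutions are unstable for either sign of $\beta$. The growth rate exceeds $74H$ when $\gamma\le0$ and $r<0.035$. The Palatini formulation has the same slow-roll equations, and for $\beta<0$ it is stable. We then determine analytically what these equations can predict. For all $\alpha>-1$, $\gamma>-1/2$ and $\beta$, the spectral index obeys $n_s<1-1/(N+1)$ for potential (i) and $n_s<1-40/(27N+40)$ for potential (ii). Conversely, every $n_s$ below $1-1/N$ and $1-3/(2N)$, respectively, is attained with arbitrarily small $r$, which is impossible without the mixing term. For potential (i) with $\gamma=0$ and $\beta<0$ we find the attainable set of $(n_s,r,N)$ exactly. Explicit examples lie within $1\sigma$ of both the CMB and the CMB+DESI values of $n_s$, with $r$ ten times below the earlier fits.
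\end{abstract}

\section{Introduction}

Inflation \cite{Guth} accounts for the flatness and homogeneity of the universe and for the origin of its structure. Its models are tested mainly through the scalar spectral index $n_s$ and the tensor-to-scalar ratio $r$. Planck found $n_s=0.9649\pm0.0042$ \cite{Planck}. Combining Planck, ACT, SPT and BICEP/Keck gives \cite{Balkenhol}
\begin{equation}\label{data}
n_s=0.9682\pm0.0032,\ \ r<0.034;\qquad\text{with DESI:}\quad n_s=0.9728\pm0.0029,\ \ r<0.035 .
\end{equation}

One way to change the predictions of a given potential is to couple curvature to the trace $T$ of the energy-momentum tensor \cite{Harko}. Chen, Reyimuaji and Zhang \cite{Chen} derived slow-roll equations in the presence of an $RT$ term by discarding higher derivatives, and cautioned that the resulting predictions might be only qualitative. Sarkar, Ashmita and Das \cite{Sarkar} applied these equations to a logarithmic and a fractional potential. They reported parameter values with $n_s$ within $3\sigma$ of Planck, $r<0.106$ and $40<N<70$ e-folds. Further slow-roll fits appear in \cite{Jha}. Feng \cite{Feng} obtained the same equations from a related action and perturbed the inflaton with the metric held fixed.

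The $RT$ term contains the coupling $R(\partial\phi)^2$. In the metric formulation such a coupling is known to give higher-order equations and an extra mode \cite{Ayuso,Nezhad}. Nezhad and R\"as\"anen \cite{Nezhad} showed that in the Palatini formulation it reduces to k-essence. (Palatini $f(R,T)$ gravity was formulated in \cite{Wu}.) We are not aware of a calculation of how the extra mode acts on the slow-roll solutions above, or of any result on the full range of their predictions.

In this work we address both questions. We derive an exact equation for the extra mode, including metric perturbations, and show that it destroys slow roll within a small fraction of an e-fold. In the Palatini formulation the mode is absent. There we replace parameter scans by explicit formulas for the couplings that realise a prescribed $(n_s,r)$, and by upper bounds on $n_s$ that no choice of couplings can evade. All statements about $n_s$ and $r$ are at first order in slow roll, as in \cite{Chen,Sarkar}.

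Section 2 gives the field equations, the slow-roll parameters and the stability analysis. Section 3 treats the two potentials and compares them with the data. Section 4 concludes.

\section{Field equations with the $RT$ mixing term}

We set $8\pi G=1$ and $X=-\frac12g^{\mu\nu}\partial_\mu\phi\partial_\nu\phi$. The matter Lagrangian is $\mathcal L_m=X-V$, so $T=2X-4V$. The action $\int\sqrt{-g}\,(f/2+\mathcal L_m)$ becomes
\begin{equation}\label{action}
S=\int d^4x\sqrt{-g}\Bigl[\tfrac12FR+(1+\gamma)X-(1+2\gamma)V\Bigr],\qquad F=F_0+2\beta X,\quad F_0=1+\alpha-4\beta V .
\end{equation}
Throughout, $\alpha>-1$, $\gamma>-1/2$ and $F,F_0>0$.

Let $\tilde g_{\mu\nu}=Fg_{\mu\nu}$. Then $X=F\tilde X$, so $F=F_0/(1-2\beta\tilde X)$ and the map is invertible. In the metric formulation, $\sqrt{-g}FR=\sqrt{-\tilde g}\,[\tilde R-\frac32(\tilde\partial\ln F)^2]$ up to a divergence. In the Palatini formulation, $\sqrt{-g}Fg^{\mu\nu}R_{\mu\nu}=\sqrt{-\tilde g}\,\tilde g^{\mu\nu}R_{\mu\nu}$, and the independent torsion-free connection becomes the Levi-Civita connection of $\tilde g$. Dropping the tildes from now on, we have exactly
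\begin{equation}\label{EF}
S=\int d^4x\sqrt{-g}\Bigl[\tfrac12R+P-\tfrac{\vartheta}{2}(\partial\chi)^2\Bigr],\qquad \chi=\sqrt{\tfrac32}\,\ln\frac{F_0}{1-2\beta X},
\end{equation}
with $\vartheta=1$ (metric) or $\vartheta=0$ (Palatini). Here
\begin{equation}
P=\frac{(1+\gamma)X}{F}-\frac{(1+2\gamma)V}{F^2}=KX+LX^2-U,
\end{equation}
\begin{equation}\label{KLU}
K=\frac{(1+\alpha)(1+\gamma)+4\beta\gamma V}{F_0^2},\quad
L=-2\beta\,\frac{(1+\alpha)(1+\gamma)-2\beta V}{F_0^2},\quad
U=\frac{(1+2\gamma)V}{F_0^2}.
\end{equation}
The Palatini reduction is a special case of that in \cite{Nezhad}. The functions $K$ and $U$ are the $\Omega_2$ and $\Omega_3V$ of \cite{Chen,Sarkar}.

\subsection{Inflation: slow-roll parameters}

The slow-roll equations are $3H^2\simeq U$ and $3HK\dot\phi\simeq-U'$, with $\epsilon=(U'/U)^2/2K$. We take $V>0$ and $V'>0$, and define
\begin{equation}
u=\frac{4\beta V}{1+\alpha},\qquad b=\frac{\gamma}{1+\gamma}\in(-1,1).
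\end{equation}
Then $U'/U=(V'/V)(1+u)/(1-u)$. Positivity of $F_0$ requires $u<1$, and the field rolls towards $V=0$ only if $u>-1$. We therefore take $|u|<1$, which gives $K>0$ and
\begin{equation}\label{Z}
Z\equiv\frac1{2\epsilon}=\frac{1+\gamma}{1+\alpha}\Bigl(\frac V{V'}\Bigr)^2\frac{1+bu}{(1+u)^2}.
\end{equation}
This differs from the expressions in \cite{Sarkar}, which have $1-u$ in place of $1+u$ and omit the factor $\gamma$ in the term $4\beta\gamma V$. Equation (\ref{Z}) is the one implied by the slow-roll equation of motion given there.

The calculation simplifies in the variables
\begin{equation}
q=\frac{1-u}{1+u},\quad \sigma=q+\frac1q,\quad k=\frac{1-bu}{1+bu},\quad \tau=\frac{1-k}2,\quad m=1-\frac{2VV''}{V'^2},\quad h=\frac{dm}{d\ln V}.
\end{equation}
Since $|bu|\le|u|$, we have $k>0$ and $k+1/k\le\sigma$. Let $N$ be the number of e-folds remaining until $\epsilon=1$, that is $Z=1/2$. From $du/d\ln V=u$ and $dN/d\phi=KU/U'$ we get
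\begin{equation}\label{flow}
\frac{dq}{d\ln V}=\frac{q^2-1}2,\quad \frac{d\tau}{d\ln V}=\tau(1-\tau),\quad \frac{d\ln Z}{d\ln V}=q+m+\tau,\quad \frac{dN}{d\ln V}=\frac Zq .
\end{equation}
The observables are $r=16\epsilon$ and $\nu\equiv1-n_s=6\epsilon-2\eta=2\epsilon-d\ln\epsilon/dN$. Hence
\begin{equation}\label{obs}
r=\frac8Z,\qquad \nu=\frac DZ,\qquad D=1+E,\qquad E=\frac{dZ}{dN}=q(q+m+\tau).
\end{equation}
Both of our potentials have $m\ge0$. As $k<\sigma$, it follows that
\begin{equation}\label{Dlow}
D>\tfrac12(1+q+q^2)>\tfrac12 .
\end{equation}

We should check that $LX^2$ is negligible. With $KX\simeq\epsilon U/3$,
\begin{equation}
\frac{LX}K\simeq-\frac{\epsilon u}6\,\frac{(1+b)\,[1-(1-b)u/2]}{(1+bu)^2}.
\end{equation}
For $u>0$ the modulus is at most $\epsilon/6$. For $u<0$ it is at most $\epsilon(1+q)^2/12$, because $1+bu\ge1+u$ and $(1+b)(3-b)\le4$. By (\ref{Dlow}) it is below $\nu/6$ in both cases. The quartic term therefore affects $n_s$ and $r$ only at the next order in slow roll.

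\subsection{Instability in the metric formulation}

Let $\vartheta=1$ and $\beta\ne0$. Consider a flat FRW solution on a time interval where $H>0$, $\dot\phi\neq0$ and
\begin{equation}\label{weak}
|\dot H|\le H^2,\qquad |\ddot\phi|\le H|\dot\phi|,\qquad |\ddot\chi|\le H|\dot\chi| .
\end{equation}
These conditions are much weaker than slow roll. No further approximation is made until Eq.~(\ref{rate}).

Put $\omega=\sqrt{2/3}$. The definition of $\chi$ can be solved as $\dot\phi=v(\phi,\chi)$, with $\beta v^2=1-F_0e^{-\omega\chi}$. The quantity $j=v_{,\chi}/v$ satisfies
\begin{equation}\label{j}
j=\frac\omega2\Bigl(\frac1{\beta v^2}-1\Bigr),\qquad j_{,\chi}=-(2j+\omega)j,\qquad \frac{dj}{dt}=-(2j+\omega)\frac{\dot v}v .
\end{equation}
Let $W(\phi,\chi)$ be $P$ evaluated at $X=v^2/2$. We impose $\dot\phi=v$ with a multiplier $\pi$. With lapse $n$, the homogeneous Lagrangian is
\[
-\frac{3a\dot a^2}n+a^3\Bigl[\frac{\dot\chi^2}{2n}+nW+\pi(\dot\phi-nv)\Bigr].
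\]
Writing $p=\dot\chi$ and $\rho=\pi v$, and setting $n=1$ after variation, we obtain
\begin{equation}\label{bg}
\dot p=-3Hp+W_{,\chi}-\rho j,\qquad \dot H=-\tfrac12(p^2+\rho),\qquad \rho=3H^2-\tfrac12p^2+W .
\end{equation}
The equation for $\pi$ follows from these.

We compare neighbouring solutions at equal $\phi$, which removes the freedom to shift time, and write $y=\delta\chi$. Since $\delta v/v=jy$, an equation $\dot x=G$ linearises to $\delta\dot x=\delta G-Gjy$. Thus
\begin{align}
\dot y&=\delta p-pjy,\nonumber\\
\delta\dot p&=-3H\delta p-3p\,\delta H+(W_{,\chi\chi}-\rho j_{,\chi})y-j\,\delta\rho-\dot pjy,\label{lin}\\
\delta\dot H&=-p\,\delta p-\tfrac12\delta\rho-\dot Hjy,\nonumber
\end{align}
where $\delta\rho=6H\delta H-p\,\delta p+W_{,\chi}y$. Using (\ref{bg}), the combination $C=2\delta H+py$ obeys $\dot C=-3HC$. We may therefore restrict to $C=0$, where $\delta\rho=-p\dot y+(\dot p+\rho j-p^2j)y$. Eliminating $\delta p$ gives
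\begin{equation}\label{master}
\ddot y+3H\dot y=M^2y,
\end{equation}
\[
M^2=W_{,\chi\chi}-\rho(j_{,\chi}+j^2)+p^2j^2+\tfrac32p^2-3j(\dot p+Hp)-p\frac{dj}{dt}.
\]
Now $W_{,\chi\chi}=P_{,vv}v^2j^2+P_{,v}v(j_{,\chi}+j^2)$, and (\ref{bg}) gives $(P_{,v}v-\rho)j=\dot p+3Hp$. With (\ref{j}) this yields
\begin{equation}
M^2=\Lambda^2+p^2j^2-j\Bigl(4\dot p+6Hp-2p\frac{\dot v}v\Bigr)+\tfrac32p^2-\omega\Bigl(\dot p+3Hp-p\frac{\dot v}v\Bigr),
\end{equation}
\begin{equation}\label{Lambda}
\Lambda^2\equiv P_{,vv}v^2j^2=\frac{(K+6LX)(1-2\beta X)^2}{12\beta^2X}.
\end{equation}
By (\ref{weak}), the two brackets in $M^2$ are bounded in modulus by $12H|p|$ and $5H|p|$. Completing the squares,
\[
M^2\ge\Lambda^2-36H^2-\tfrac{25}9H^2>\Lambda^2-39H^2 .
\]
Suppose that $\Lambda^2\ge(s+7)^2H^2$ for a constant $s>0$. Then $z=\dot y-sHy$ satisfies
\[
\dot z=-(3+s)Hz+\bigl[M^2-s(s+3)H^2-s\dot H\bigr]y,
\]
and the square bracket is positive. If $y>0$ and $z=0$ initially, then $z\ge0$ and $y>0$ at all later times. This proves the following.

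\medskip\noindent\textbf{Result 1.} \emph{In the metric formulation, a solution satisfying (\ref{weak}) and $\Lambda^2\ge(s+7)^2H^2$ has a linear perturbation that grows at least as fast as $a^s$.}\medskip

On a slow-roll trajectory, (\ref{Lambda}) becomes
\begin{equation}\label{rate}
\frac\Lambda H\simeq\sqrt{\frac{192}r}\;\frac{1+bu}{(1+b)|u|}>\frac{\sqrt{192/r}}{\max(1,\,1+2\gamma)} .
\end{equation}
For $r<0.035$ this exceeds $74$ when $\gamma\le0$. It exceeds $37$ when $\gamma\le1/2$, which covers all values used in \cite{Sarkar}. The sign of $\beta$ is irrelevant, and a weaker coupling makes the instability faster. For the first entry of Table 1 of \cite{Sarkar} ($\alpha=\gamma=0$, $\beta V_0=-0.001711$, $\phi=6.5$) we find $\Lambda\approx5\times10^3H$.

Those solutions are therefore not attractors of the metric theory. To keep them one must either discard the extra mode by a separate prescription \cite{Simon}, or use the Palatini formulation. We take the second route.

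\subsection{Stability in the Palatini formulation}

For $\vartheta=0$ the theory has one scalar mode. It has no ghost or gradient instability when $P_{,X}>0$ and $P_{,X}+2XP_{,XX}>0$, and its sound speed squared is the ratio of these quantities \cite{Garriga}. For $\beta<0$ and $-1<u\le0$, Eq.~(\ref{KLU}) gives $K>0$ and $L>0$. Both conditions then hold for every $X\ge0$, and
\begin{equation}
\frac13<c_s^2=\frac{K+2LX}{K+6LX}\le1 .
\end{equation}

The attractor property follows from a nonlinear form of the Hamilton--Jacobi argument of \cite{Salopek}. Let $\Pi=(K+2LX)\dot\phi$. Then $dH/d\phi=-\Pi/2$, and $d(3H^2)=\dot\phi\,d\Pi$ at fixed $\phi$. Take two expanding solutions with $\dot\phi<0$ and $H_1>H_2$ at equal $\phi$. Since $|\dot\phi|$ increases with $|\Pi|$, we have $3(H_1^2-H_2^2)\le|\dot\phi_1|(|\Pi_1|-|\Pi_2|)$. Hence
\[
\frac{d(H_1-H_2)}{d\ln a_1}=-\frac{|\dot\phi_1|(|\Pi_1|-|\Pi_2|)}{2H_1}\le-\frac32(H_1-H_2).
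\]

\medskip\noindent\textbf{Result 2.} \emph{In the Palatini formulation with $\beta<0$ and $-1<u\le0$, scalar perturbations are stable and do not propagate faster than light. For any two solutions rolling down the potential, the difference in $H$ at equal $\phi$ decays at least as fast as $a_1^{-3/2}$.}

\section{Different inflationary models}

We treat the slow-roll equations as a flow, in the spirit of \cite{Hoffman}. For both potentials, $m$ increases from a value $m_0$ at $V=0$ to infinity, and $h$ is a function of $m$ with $h(m_0)=0$. Two general arguments will be applied to each.

\paragraph{Prescribing $n_s$ and $r$.} Let $\gamma=0$ and $\beta\le0$, so that $\tau=0$ and $q\ge1$. Fix a target with $0<r<16$ and $D=8\nu/r>3$. The $2\sigma$ ranges in (\ref{data}) satisfy this. By (\ref{obs}), the values of $(q,m)$ at horizon exit must lie on the arc
\begin{equation}\label{arc}
q(q+m)=D-1,\qquad q\ge1,\quad m\ge m_0 .
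\end{equation}
Each point with $m>m_0$ determines the field value $\phi_*$ through $m$. It determines the couplings through
\begin{equation}\label{inverse}
1+\alpha=\frac r{32}(1+q)^2\Bigl(\frac V{V'}\Bigr)_*^2,\qquad \beta=-\frac{1+\alpha}{4V_*}\,\frac{q-1}{q+1}.
\end{equation}
These models reproduce the target exactly, and they are the only ones that do. It remains to find their e-fold number,
\begin{equation}\label{flow2}
N=\int_{1/2}^{8/r}\frac{dZ}E,\qquad \frac{dq}{d\ln Z}=\frac{q(q^2-1)}{2E},\qquad \frac{dm}{d\ln Z}=\frac{qh}E .
\end{equation}
The lines $q=1$ and $m=m_0$ are invariant under this flow. As $Z$ decreases, $q$ and $m$ do not increase and $E\ge1$. So the solution exists down to $Z=1/2$, and $N$ is continuous on the closed arc (\ref{arc}).

Call its endpoint values $N_-$ (at $q=1$) and $N_+$ (at $m=m_0$). By continuity, \emph{every $N$ with $N_-<N<N_+$ is realised with $\beta<0$.} In contrast, $\beta=0$ gives $q=1$ and $\tau=0$, and hence $N=N_-$ whatever $\alpha$ and $\gamma$ are.

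To exclude other values of $N$ we use
\begin{equation}\label{Psi}
\frac{dE}{d\ln Z}=\frac\Psi E,\qquad \Psi=\tfrac12(E+q^2)(q^2-1)+q^2h .
\end{equation}
All trajectories start from the same $E$ at $Z=8/r$. If one has the larger $\Psi$ at each given $E$, then it has the smaller $E$ for $Z<8/r$, and so the larger $N$.

\paragraph{Bounding $n_s$.} Now allow any $\gamma>-1/2$ and either sign of $\beta$. From (\ref{flow}) and $D=q(\sigma+m+\tau)$,
\[
D+q\frac{dD}{d\ln V}=\tfrac12D(q^2+1)+\tfrac12(q^2-1)^2+q^2[h+\tau(1-\tau)]=q^2B,
\]
where
\begin{equation}\label{B}
B=\sigma^2-2+\tfrac12\sigma(m+\tau)+h+\tau(1-\tau).
\end{equation}
Since $1/\nu=Z/D$, this gives
\begin{equation}\label{run}
\frac d{dN}\frac1\nu=1-\frac B{(\sigma+m+\tau)^2}.
\end{equation}
At the end of inflation $Z/D<1$, by (\ref{Dlow}). A lower bound on $B$ therefore integrates to an upper bound on $n_s$.

\subsection{Model I: $V=V_0(1+\ln\phi)$: results and analysis}

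This potential arises from radiative corrections in supersymmetric models \cite{Lyth}. With $x=1+\ln\phi$,
\[
V/V'=xe^{x-1},\qquad m=1+2x,\qquad m_0=1,\qquad h=m-1 .
\]

At the endpoint $q=1$ we have $x_*=(D-3)/2$, $Z\propto x^2e^{2x}$ and $dN=Z\,dx/x$. Thus
\begin{equation}\label{NmI}
N_-=\frac{2\bigl[(2x-1)e^{2x}\bigr]_{x_e}^{x_*}}{r\,x_*^2e^{2x_*}},\qquad x_e^2e^{2x_e}=\frac r{16}x_*^2e^{2x_*}.
\end{equation}
Replacing $x_e$ by $0$ and using $(2x+1)e^{-2x}<1$ gives
\begin{equation}\label{NmIb}
N_-<\frac8{r(2x_*+1)}=\frac1{\nu-r/4}.
\end{equation}

At the endpoint $m=1$ we have $E=q(q+1)$, and (\ref{flow2}) gives $q-1\propto\sqrt Z$. Integrating,
\begin{equation}\label{NpI}
N_+=\frac{16}{r(q_+-1)^2}\ln\frac{(1+q_+)^2\,q_e}{(1+q_e)^2\,q_+},\qquad q_+=\frac{\sqrt{4D-3}-1}2,\quad q_e=1+\frac{\sqrt r}4(q_+-1).
\end{equation}
At fixed $\nu$, $N_+\to\infty$ as $r\to0$.

For this model $q^2h=q(E-q^2-q)$ and $E\ge q^2+q$. At fixed $E$, therefore,
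\[
\frac{\partial\Psi}{\partial q}=(q+1)E+2q^3-3q^2-3q\ \ge\ q(3q+2)(q-1).
\]
So $\Psi$ lies strictly between its values on the lines $q=1$ and $m=1$. By the comparison above, $N_-<N<N_+$ is also necessary.

For general couplings we use $m,h\ge0$ and $k<\sigma$ in (\ref{B}):
\[
B\ge\sigma^2-2+\tfrac14\sigma(1-k)+\tfrac14(1-k^2)>\tfrac12\sigma^2-2+\tfrac14(\sigma+1)>0 .
\]
Equation (\ref{run}) then gives $1/\nu<N+1$.

\medskip\noindent\textbf{Result 3.} \emph{For the logarithmic potential with $\gamma=0$, a triple $(n_s,r,N)$ with $D>3$ and $0<r<16$ is realised with $\beta<0$ if and only if $N_-<N<N_+$, where $N_\mp$ are given by (\ref{NmI}) and (\ref{NpI}). In particular, every $n_s<1-1/N$ is realised for all sufficiently small $r$. For all $\alpha>-1$, $\gamma>-1/2$ and $\beta$,}
\begin{equation}\label{boundI}
n_s<1-\frac1{N+1}.
\end{equation}

\subsection{Model II: $V=V_0\lambda\phi^2/(1+\lambda\phi^2)$: results and analysis}

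This is the fractional potential of \cite{Eshaghi}, with the exponent used in \cite{Sarkar} and any $\lambda>0$. In Einstein gravity it is a polynomial attractor, with $n_s\simeq1-3/(2N)$ at small $r$ \cite{Kallosh}. With $\xi=\lambda\phi^2$,
\[
V/V'=\tfrac12\phi(1+\xi),\qquad m=3\xi,\qquad m_0=0,\qquad h=m+\tfrac13m^2 .
\]

At the endpoint $q=1$ we have $\xi_*=(D-2)/3$, $Z\propto\xi(1+\xi)^2$ and $dN=Z\,d\xi/[\xi(1+\xi)]$. Thus
\begin{equation}\label{NmII}
N_-=\frac{8\bigl[\xi+\xi^2/2\bigr]_{\xi_e}^{\xi_*}}{r\,\xi_*(1+\xi_*)^2}<\frac4{r\xi_*}=\frac3{2(\nu-r/4)},\qquad \xi_e(1+\xi_e)^2=\frac r{16}\xi_*(1+\xi_*)^2 .
\end{equation}

At the endpoint $m=0$ we have $E=q^2$ and $\Psi=E(E-1)$. Hence $E=1+(\nu-r/4)Z$, and
\begin{equation}\label{NpII}
N_+=\frac1{\nu-r/4}\,\ln\frac{8\nu/r-1}{1+\nu/2-r/8}.
\end{equation}
This too diverges as $r\to0$. For $m>0$ and $q\ge1$,
\[
E(E-1)-\Psi=qm\Bigl[\tfrac12(3q+1)(q-1)+\tfrac23qm\Bigr]>0,
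\]
so $N<N_+$ is necessary.

For general couplings, substituting $h$ and $\tau=(1-k)/2$ in (\ref{B}) gives the identity
\begin{equation}\label{Delta}
\Delta\equiv B-\frac{13}{40}(\sigma+m+\tau)^2=\frac{(9\sigma-m-\tau)^2}{120}+\frac{(2+k)m}3-\frac{2k^2-k+11}6 .
\end{equation}
We bound the first term by $t^2/120\ge\theta t-30\theta^2$, with $t=9\sigma-m-\tau$ and $\theta=(2+k)/10$. The total coefficient of $m$ is then $7(2+k)/30>0$, so the terms in $m$ can be dropped. Using $\sigma\ge k+1/k$,
\[
\Delta\ge\frac{2+k}{10}\Bigl(\frac{13}2k+\frac9k-\frac{13}2\Bigr)-\frac{2k^2-k+11}6=\frac1{60}\Bigl(19k^2+49k+\frac{108}k-134\Bigr).
\]
This is positive, because $49k+108/k\ge2\sqrt{5292}>145$. Equation (\ref{run}) then gives $1/\nu<1+27N/40$.

\medskip\noindent\textbf{Result 4.} \emph{For the fractional potential with $\gamma=0$, a triple $(n_s,r,N)$ with $D>3$ and $0<r<16$ is realised with $\beta<0$ if $N_-<N<N_+$, where $N_\mp$ are given by (\ref{NmII}) and (\ref{NpII}). It is not realised if $N\ge N_+$. In particular, every $n_s<1-3/(2N)$ is realised for all sufficiently small $r$. For all $\alpha>-1$, $\gamma>-1/2$, $\lambda>0$ and $\beta$,}
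\begin{equation}\label{boundII}
n_s<1-\frac{40}{27N+40}.
\end{equation}

\subsection{Comparison with observations}

Both bounds are close to optimal. At $N=55$, Model I attains every $n_s<0.9818$ and cannot reach $0.9822$. Model II attains every $n_s<0.9727$ and cannot reach $0.9738$. For Model II, the CMB+DESI central value in (\ref{data}) requires $N>52$ whatever the couplings. The bound (\ref{boundII}) also excludes some entries of Table 2 of \cite{Sarkar}, such as $n_s=0.9742$ at $N=41$. These were obtained from the expressions corrected in (\ref{Z}).

The value $n_s=0.9707$ lies within $1\sigma$ of both measurements in (\ref{data}). Table \ref{t1} lists e-fold numbers for which it is attained. None of them is possible with $\beta=0$.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\hline
 & $r=0.02$ & $r=0.005$ & $r=0.001$\\
\hline
Model I & $42\le N\le62$ & $36\le N\le85$ & $35\le N\le120$\\
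Model II & $62\le N\le97$ & $54\le N\le135$ & $52\le N\le187$\\
\hline
\end{tabular}
\caption{Values of $N$ for which $n_s=0.9707$ and the given $r$ are realised with $\gamma=0$ and $\beta<0$, from (\ref{NmIb}), (\ref{NpI}), (\ref{NmII}) and (\ref{NpII}).}\label{t1}
\end{table}

We give one explicit example for each potential. For Model I take $\alpha=4/3$, $\gamma=0$ and $\beta V_0=-7/48$, so that $u=-x/4$. At $x_*=3$ we have $q=m=7$, $D=99$ and $Z=432e^4/7$. Inflation ends at $x_e\simeq0.911$, and
\[
N=\frac37\int_{x_e}^3\frac{xe^{2x-2}}{1-x^2/16}\,dx\simeq53 .
\]

For Model II the mixing term alone is enough. Take $\alpha=\gamma=0$, $\lambda=1$ and $\beta V_0=-1/4$, so that $q=1+2\xi$ and $Z=\xi(1+\xi)^4/4$. At $\xi_*=10$ we have $D=1072$ and $Z=36602.5$. Inflation ends at $\xi_e\simeq0.451$, and
\[
N=\Bigl[\frac{\xi^3}{24}+\frac{5\xi^2}{32}+\frac{7\xi}{32}+\frac{\ln(1+2\xi)}{64}\Bigr]_{\xi_e}^{10}\simeq59 .
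\]

The observables depend on $\beta$ and $V_0$ only through $\beta V_0$. So $V_0$ can be fixed separately by the amplitude $A_s=UZ/12\pi^2\simeq2.1\times10^{-9}$. Table \ref{t2} collects the results. Both examples lie in the stable range of Result 2.

\begin{table}[ht]
\centering
\begin{tabular}{lccccc}
\hline
 & $V_0$ & $N$ & $n_s$ & $r$ & smallest $r$ tabulated in \cite{Sarkar}\\
\hline
Model I & $4.1\times10^{-10}$ & 53 & 0.9706 & $2.4\times10^{-3}$ & $2.4\times10^{-2}$\\
Model II & $2.7\times10^{-11}$ & 59 & 0.9707 & $2.2\times10^{-4}$ & $2.5\times10^{-3}$\\
\hline
\end{tabular}
\caption{The two examples, evaluated from the formulas in the text.}\label{t2}
\end{table}

\section{Conclusion}

We have studied the stability and the range of predictions of inflation with an $RT$ mixing term. In the metric formulation, the slow-roll solutions of the earlier fits have a growing mode with the rate (\ref{rate}), far above the expansion rate. In the Palatini formulation the same slow-roll equations hold, and for $\beta<0$ the solutions are stable attractors.

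In that formulation both the logarithmic and the fractional potential fit the values (\ref{data}) within $1\sigma$ for $50\le N\le60$, with $r$ as small as desired. The required couplings are given by (\ref{inverse}). The mixing term can lower $n_s$ freely, but it cannot raise it beyond (\ref{boundI}) and (\ref{boundII}). For $N\le60$, a measurement of $n_s>0.976$ would exclude the fractional potential, and $n_s>0.984$ the logarithmic one, for every choice of $\alpha>-1$, $\gamma>-1/2$ and $\beta$.

These results have three limitations. Second-order slow-roll corrections, of order $(1-n_s)^2\sim10^{-3}$ in $n_s$, are not included. We have treated $N$ as free and have not modelled reheating, which for the logarithmic potential requires modifying $V$ near its zero. Finally, for the fractional potential the smallest attainable $N$ is bracketed by (\ref{NmII}) and (\ref{boundII}) but is not determined exactly.

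\end{document}
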